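\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\C}{\mathcal{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Semiabelian varieties over function fields, socles, and relative Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

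\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an $\omega_1$-saturated separably closed field of characteristic $p>0$ and finite nonzero degree of imperfection, and $G$ a semiabelian variety over $K$. Benoist, Bouscaren and Pillay found examples in which the maximal divisible subgroup $G^\sharp$ of $G(K)$ has no relative Morley rank. We determine when this happens. If $G$ is defined over a function field in $K$, then $G^\sharp$ has relative Morley rank if and only if the quotient of $G$ by its algebraic socle has only finitely many $K$-rational points of $p$-power order. Neither ordinarity nor isotriviality is assumed. The main step is to show that the $p$-primary torsion of $G^\sharp$ lies in the socle, and this also computes the obstruction to exactness of $\sharp$ on any exact sequence over a function field. The criterion applies whenever $G$ is defined in transcendence degree one over the constants. We show that it can fail in transcendence degree two, and describe what replaces it over an arbitrary field of definition.
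\end{abstract}

\section{Introduction}

Let $K$ be a separably closed field of characteristic $p>0$ and finite nonzero degree of imperfection, which we take to be $\omega_1$-saturated, and let $\C=\bigcap_n K^{p^n}$ be its field of constants. To a semiabelian variety $G$ over $K$ one attaches the type-definable group $G^\sharp=\bigcap_n p^nG(K)$, on which Hrushovski's proof of the function field Mordell--Lang conjecture \cite{Hr} is built. Contrary to a remark in \cite{Hr}, this group need not have relative Morley rank. This is the main result of Benoist, Bouscaren and Pillay in \cite{BBP1}. Their examples are the nonconstant extensions of a constant ordinary abelian variety by a torus, and they also settle the case where the abelian part of $G$ is an elliptic curve. Later, in \cite{BBP2}, they proved that the model-theoretic socle of $G^\sharp$ always has finite relative Morley rank. They also introduced there the {\em algebraic socle} $S(G)$, which is the sum of the abelian subvarieties of $G$ and of the semiabelian subvarieties that are isogenous to constant ones.

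Our aim is to pass from these examples to a classification. We prove that if $G$ is defined over a function field in $K$ (Definition \ref{functionfield}), then
\begin{equation}\tag{$*$}
G^\sharp \text{ has relative Morley rank}\iff (G/S(G))[p^\infty](K)\text{ is finite.}
\end{equation}
There is no condition on the dimension or the $p$-rank of $G$, and its abelian part need not be constant. The hypothesis holds for every $G$ defined over a subfield of transcendence degree at most one over $\C$, so in particular for all $G$ over $\Fp(t)^{sep}$. It also covers generic members of algebraic families of any dimension.

A second subject of \cite{BBP1} is the exactness of the $\sharp$-functor. It is proved there that if $0\to G_1\to G_2\to G_3\to 0$ is an exact sequence of ordinary semiabelian varieties with $G_1$ and $G_3$ constant, then the sequence of the $G_i^\sharp$ is exact precisely when $G_2$ is constant. Over function fields we compute the obstruction to exactness with no assumption on the $G_i$. When $G_1$ and $G_3$ are constant it is $\Z_p^s$, where $s$ is the $p$-rank of $G_2/S(G_2)$.

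One would like $(*)$ to hold for every $G$ over $K$. It does not, and we determine exactly the abelian varieties $A$ such that it holds for all extensions of $A$ by tori.

The paper is organized as follows.

Section 2 collects what we need about Tate modules, the socle and the $\sharp$-functor.

Section 3 contains no model theory. We prove there that the $p$-primary torsion of a semiabelian variety over the separable closure of a function field lies in the socle, up to a finite group (Theorem \ref{torsion}). This is done first for the constant field $\Fpb$. The general case follows by specialization. Since endomorphism rings grow under specialization, we control the socle by identifying its $\ell$-adic Tate module with the largest semisimple subrepresentation for the geometric Galois group.

In section 4 we deduce $(*)$ (Theorem \ref{main}) and the results on exactness (Theorem \ref{exactness}). We then show that in dimension at most $4$ the absence of relative Morley rank is always caused by an abelian quotient of $G$ which is isogenous to a constant one, and that this is no longer so in dimension $5$ (Corollary \ref{dimfive}).

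Section 5 deals with arbitrary fields of definition. For any abelian variety $A$ over $K$, the extensions $G$ of $A$ by $\Gm$ for which $G^\sharp$ has relative Morley rank form an explicit type-definable subgroup of $\hat A(K)$, and we compute the quotient (Theorem \ref{general}). This gives the range of validity of $(*)$, a counterexample in transcendence degree two, and the exact ordinarity hypothesis needed in the descent theorem of \cite{BBP1}.

Unlike \cite{BBP1}, we rely on some deep results: Tate's conjecture on endomorphisms, due to Zarhin and Mori for $\ell\neq p$ and to de Jong for $\ell=p$, and a semisimplicity theorem of D'Addezio. The separable $p$-primary torsion of {\em abelian} varieties was studied by R\"ossler \cite{Ro} and D'Addezio \cite{DA}, and the idea of cutting it out by $p$-adic endomorphisms comes from their work. The use of Kummer theory in Lemma \ref{lifting} is in the tradition of Bashmakov and Ribet \cite{Ri}. For $\ell=p$ and a simple abelian variety over a finitely generated field, a dual form of that lemma appears in Ambrosi's paper on perfect points \cite[\S 2]{Am}. Theorem \ref{torsion} may be viewed as a characteristic $p$ relative of Chai's sharpening of Manin's theorem of the kernel \cite{Ch}.

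\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. In sections 2.1 and 2.2, $L$ is any separably closed field containing $k$.

\subsection{Semiabelian varieties and Tate modules}

Exact sequences of algebraic groups are exact as sequences of group schemes, and all extensions are commutative. For a semiabelian variety $G$ over $L$ we write
$$0\to T\to G\stackrel{\pi}{\to}A\to 0$$
with $T\cong\Gm^t$ and $A$ an abelian variety. Semiabelian subvarieties, and homomorphisms of semiabelian varieties, which exist over an extension of a separably closed field are already defined over that field (see \cite[\S 2.2]{BBP1}). We use this freely, both for $L$ and for $k$. A {\em factor} of an abelian variety is a nonzero isogeny factor.

If $A$ is an abelian variety over any field $F$, with dual $\hat A$, then $\Ext_F(A,\Gm^t)=\hat A(F)^t$, and pulling back along a homomorphism $a$ corresponds to applying $\hat a$. We write $G_q$ for the extension with parameter $q$.

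As $T(\overline L)$ is uniquely $p$-divisible, $\pi$ maps $G[p^n](\overline L)$ bijectively onto $A[p^n](\overline L)$. The rank of this free $\Z/p^n\Z$-module is the {\em $p$-rank} of $G$, and $G$ is {\em ordinary} if its $p$-rank is $\dim A$. Put
$$T_pG(L)=\varprojlim G[p^n](L),\qquad V_pG(L)=T_pG(L)\otimes\Q,\qquad r(G)=\dim_{\Q_p}V_pG(L).$$
Let $H(G)$ be the largest divisible subgroup of $G[p^\infty](L)$. It consists of the coordinates of the elements of $T_pG(L)$, is isomorphic to $(\Q_p/\Z_p)^{r(G)}$, and has finite index in $G[p^\infty](L)$. Thus $r(G)=0$ if and only if $G[p^\infty](L)$ is finite, and $r(G)$ equals the $p$-rank if and only if all points of $p$-power order are $L$-rational.

The functor $G\mapsto V_pG(L)$ is additive and turns isogenies into isomorphisms. By Poincar\'e reducibility it is exact on abelian varieties.

\subsection{The algebraic socle}

\begin{definition}
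A semiabelian variety is {\em constant} if it descends to $k$, and {\em isoconstant} if it is isogenous to a constant one. The {\em socle} $S(G)$ of $G$ is the sum of all abelian subvarieties and all isoconstant semiabelian subvarieties of $G$.
\end{definition}

The socle contains $T$, so $G/S(G)$ is an abelian variety. Note that if $G$ is isoconstant then $r(G)$ is its $p$-rank.

\begin{lemma}\label{socle}
(i) Semiabelian subvarieties, quotients and finite products of isoconstant semiabelian varieties are isoconstant. Every homomorphism $G\to G'$ maps $S(G)$ into $S(G')$.\\
(ii) $S(G)$ is isogenous to the product of a constant semiabelian variety and an abelian variety.\\
(iii) The map $V_pS(G)(L)\to V_p(S(G)/T)(L)$ is bijective.
\end{lemma}
\begin{proof}
Part (i) holds because semiabelian subvarieties of a constant group are defined over $k$. By (i), $G$ has a largest isoconstant subvariety $G'$. It also has a largest abelian subvariety $A'$. If $A''$ is a Poincar\'e complement in $A'$ of the reduced identity component of $A'\cap G'$, then $G'\times A''\to S(G)$ is an isogeny, which gives (ii). The assertion in (iii) is trivial for abelian varieties, and it holds for constant semiabelian varieties because all their torsion is $k$-rational. So (iii) follows from (ii).
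\end{proof}

\begin{lemma}\label{simple}
Let $B$ be a simple abelian variety over $L$ and $q\in\hat B(L)$. Suppose either that $B$ is not isoconstant and $q$ has infinite order, or that $B$ is defined over $k$ and $q\notin\hat B(k)$. Then $S(G_q)=\Gm$.
\end{lemma}
\begin{proof}
If not, then $S(G_q)=G_q$ because $B$ is simple. In the first case some abelian subvariety of $G_q$ maps isogenously onto $B$. The dual isogeny kills $q$, so $q$ has finite order, a contradiction. In the second case every abelian subvariety of $G_q$ is isoconstant, hence so is $G_q$. Take an isogeny $G_0\to G_q$ with $G_0$ over $k$. It induces an isogeny $h:A_0\to B$ of abelian parts, defined over $k$, and $\hat h(q)$ is an integer multiple of the parameter of $G_0$. So $\hat h(q)$ is $k$-rational, and therefore so is $q$, again a contradiction.
\end{proof}

\subsection{The $\sharp$ functor}

Let $K$ and $\C$ be as in the introduction, with $k\subseteq K$, so that $k\subseteq\C$. A type-definable set $X$ {\em has relative Morley rank} if the usual inductive definition of Morley rank, applied to the relatively definable subsets of $X$, assigns an ordinal to $X$. See \cite[\S 2.3]{BBP1}.

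Given an exact sequence $0\to G_1\to G_2\stackrel{f}{\to}G_3\to0$ of semiabelian varieties over $K$, we call
$$D=(G_1(K)\cap G_2^\sharp)/G_1^\sharp$$
its {\em defect}. The {\em $\sharp$-sequence} $0\to G_1^\sharp\to G_2^\sharp\to G_3^\sharp\to0$ is exact if and only if $D=0$ \cite[\S 3]{BBP1}. As $G^\sharp$ is the largest divisible subgroup of $G(K)$, its $p$-primary torsion is $H(G)$.

\begin{fact}\label{bbp}
(i) $D\cong T_pG_3(K)/f(T_pG_2(K))$.\\
(ii) If $G_1$ descends to $\C$, then $D$ is torsion-free.\\
(iii) $G^\sharp$ has relative Morley rank if and only if the defect of $0\to T\to G\to A\to0$ is trivial.\\
(iv) An ordinary $G$ descends to $\C$ if and only if all its points of $p$-power order are $K$-rational. Here $K$ need not be saturated.
\end{fact}

These are, in order, 4.10, 4.8(iii), 4.9 and 4.3 of \cite{BBP1}. They are stated there for degree of imperfection one, but their proofs do not use this restriction. Applying (i) and (ii) to $0\to T\to G\to A\to 0$, and using $T_pT(K)=0$, we get for every $G$ over $K$
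\begin{equation}\label{defect}
(T(K)\cap G^\sharp)/T^\sharp\cong\Z_p^{\,r(A)-r(G)}.
\end{equation}
On the other hand, Lemma \ref{socle}(iii) gives
\begin{equation}\label{ranks}
r(G)\geq r(S(G))=r(S(G)/T)=r(A)-r(G/S(G)).
\end{equation}
So the implication from right to left in $(*)$ always holds. The question is whether equality holds in (\ref{ranks}).

\begin{definition}\label{functionfield}
A {\em function field in $K$} (over $k$) is a finitely generated extension $F\subseteq K$ of $k$ such that every element of $K$ which is algebraic over $F$ is separable over $F$.
\end{definition}

Finite extensions of $F$ inside $K$ are then also function fields in $K$. If $G$ is defined over $F$, then $G[p^\infty](K)=G[p^\infty](F^{sep})$, so $H(G)$ and $r(G)$ can be computed in either field.

\begin{remark}\label{examples}
(i) The condition holds if $K/F$ is separable, for example if $F=k(t)$ with $t\notin K^p$.

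(ii) Take $k=\C$. Any subfield of $K$ of transcendence degree one over $\C$ is algebraic over $\C(t)$ for some $t\notin K^p$: start with a nonconstant element and extract $p$-th roots as long as possible. So a semiabelian variety defined over such a subfield is defined over a function field in $K$.

(iii) Let $k$ be countable and let $\partial$ be a nonzero derivation of $K$. The set of pairs $(x,\partial x)$ is definable and Zariski dense in the plane. By saturation there are $x_1,\dots,x_n\in K$ such that the $2n$ elements $x_i,\partial x_i$ are algebraically independent over $k$. Put $L=k(x_1,\dots,x_n)^{sep}$. If $y\in L\cap K^p$, then $0=\partial y=\sum_i(\partial y/\partial x_i)\,\partial x_i$, so all the partial derivatives vanish and $y\in L^p$. Hence $L$ is algebraically closed in $K$. It follows that every finitely generated extension of $k$ is isomorphic to a function field in $K$.
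\end{remark}

\section{Torsion points over function fields}

In this section $F$ is a finitely generated extension of $k$, $L=F^{sep}$ and $\Gamma=\Gal(L/F)$. Let $G$ be a semiabelian variety over $L$, and put $B=S(G)/T\subseteq A$. After replacing $F$ by a finite separable extension, we assume that $G$ and $S(G)$ are defined over $F$ and that $T$ is split over $F$.

We choose a finitely generated subfield $k_0$ of $k$ and a finitely generated regular extension $F_0$ of $k_0$ such that $F$ is the fraction field of $F_0\otimes_{k_0}k$ and these data are defined over $F_0$. The image of $\Gamma$ in $\Gamma_0=\Gal(F_0^{sep}/F_0)$ is $\Gal(F_0^{sep}/k_0^{sep}F_0)$, which is a normal subgroup. For a prime $\ell\ne p$ we write $T_\ell G$ and $V_\ell G$ for the usual Tate modules.

\begin{fact}\label{deep}
Let $A$ be an abelian variety over $F_0$.\\
(i) (Lang--N\'eron, see \cite{Co}.) If $\tau:(A_0)_F\to A_F$ is the $F/k$-trace, then $A(F)/\tau(A_0(k))$ is finitely generated.\\
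(ii) (Zarhin, Mori, see \cite[Ch.~XII]{MB} and \cite{Za}.) For $\ell\neq p$, the representation $V_\ell A$ of $\Gamma_0$ is semisimple, and its commutant is $\End_{F_0}(A)\otimes\Q_\ell$.\\
(iii) (de Jong \cite[Theorem 2.6]{dJ}.) The endomorphism ring of the $p$-divisible group $A[p^\infty]$ over $F_0$ is $\End_{F_0}(A)\otimes\Z_p$.\\
(iv) (D'Addezio \cite[Theorem 1.1.2]{DA}.) The rational Tate module of the \'etale quotient $A[p^\infty]^{et}$ is a semisimple representation of $\Gamma_0$.
\end{fact}

In \cite{DA}, (iv) is stated as the semisimplicity of $R^1f_*\Q_p$ for an abelian scheme with constant slopes over a smooth variety over a finite field. Our form follows by spreading out $A$ and dualizing.

\subsection{Lifting endomorphisms}

\begin{lemma}\label{lifting}
Let $\ell$ be any prime, possibly $p$, and let $u\in\End_F(A)\otimes\Z_\ell$. Suppose that for each $n$ there is a homomorphism of group schemes $v_n:A[\ell^n]\to G$ over $F$ such that $\pi\circ v_n$ is the restriction of $u$ to $A[\ell^n]$. Then $u$ is a $\Z_\ell$-linear combination of endomorphisms of $A$ whose images lie in $B$.
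\end{lemma}
\begin{proof}
Let $q\in\hat A(F)^t$ be the parameter of $G$, and let $\tau:(A_0)_F\to\hat A$ be the trace of $\hat A$. The group $M=(\hat A(F)/\tau(A_0(k)))^t$ is finitely generated. Consider the additive map
$$\kappa:\End_F(A)\to M,\qquad a\mapsto\text{the class of }\hat a(q).$$
Choose $a_n\in\End_F(A)$ congruent to $u$ modulo $\ell^n$. The map $v_n$ splits the extension $a_n^*G$ over $A[\ell^n]$. Dividing $a_n^*G$ by the image of this splitting gives an extension of $A/A[\ell^n]\cong A$ by $T$, defined over $F$, whose pullback along $[\ell^n]$ is $a_n^*G$. Hence $\kappa(a_n)\in\ell^nM$. So $(\kappa\otimes1)(u)$ lies in $\bigcap_n\ell^n(M\otimes\Z_\ell)=0$. As $\Z_\ell$ is flat over $\Z$, we get $u\in(\ker\kappa)\otimes\Z_\ell$.

It remains to see that $a(A)\subseteq B$ when $a\in\ker\kappa$. In that case $a^*G$ is the pullback along $\hat\tau:A\to\hat A_0$ of a constant extension $G_0$ of $\hat A_0$ by $T$. Let $A'$ be the reduced identity component of $\ker\hat\tau$, and $A''$ a Poincar\'e complement of $A'$. Then $A'$ lifts to an abelian subvariety of $a^*G$. The preimage of $A''$ in $a^*G$ maps to $G_0$ with finite kernel, so it is isoconstant. Thus $a^*G$ is its own socle. By Lemma \ref{socle}(i) the projection $a^*G\to G$ has image in $S(G)$, which says that $a(A)\subseteq B$.
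\end{proof}

Our first use of this lemma is to recognize the socle from a Galois representation.

\begin{lemma}\label{ladic}
Let $\ell\neq p$.\\
(i) $V_\ell S(G)$ is the largest semisimple $\Gamma$-subrepresentation of $V_\ell G$.\\
(ii) $A$ has an isoconstant factor if and only if some open subgroup of $\Gamma$ fixes a nonzero vector of $V_\ell A$.
\end{lemma}
\begin{proof}
(i) Let $\Sigma$ be the largest semisimple subrepresentation. Recall that in characteristic $0$ a finite-dimensional representation is semisimple if and only if its restriction to a given subgroup of finite index is. Also, semisimplicity passes to normal subgroups. So by Fact \ref{deep}(ii) the rational Tate module of any abelian variety over $F$ is semisimple under $\Gamma$. On that of a constant semiabelian variety, an open subgroup of $\Gamma$ acts trivially. Lemma \ref{socle}(ii) now gives $V_\ell S(G)\subseteq\Sigma$.

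Conversely, $\Sigma$ is stable under $\Gamma_0$, because the image of $\Gamma$ is normal in $\Gamma_0$. By Fact \ref{deep}(ii), its image $W=\pi(\Sigma)\subseteq V_\ell A$ is of the form $u(V_\ell A)$ with $u\in\End_{F_0}(A)\otimes\Q_\ell$. As $\Sigma$ is semisimple, $\Sigma\to W$ has a $\Gamma$-equivariant section $\sigma$. Multiplying $u$ by a power of $\ell$, we may assume that $u\in\End_{F_0}(A)\otimes\Z_\ell$ and $\sigma u(T_\ell A)\subseteq T_\ell G$. The reductions of $\sigma u$ modulo $\ell^n$ satisfy the hypothesis of Lemma \ref{lifting}. Hence $W\subseteq V_\ell B$, that is, $\Sigma\subseteq V_\ell S(G)$.

(ii) One direction is clear. For the other, such a vector gives infinitely many torsion points of $A$ over a finite extension of $F$. By the Lang--N\'eron theorem, the trace of $A$ over that extension is nonzero.
\end{proof}

\subsection{The constant field $\Fpb$}

\begin{lemma}\label{finitefield}
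Suppose that $k=\Fpb$.\\
(i) There is $u\in\End_F(A)\otimes\Z_p$ which kills the connected part of $A[p^\infty]$, acts on $\pi(H(G))$ as multiplication by a power of $p$, and lifts to a homomorphism $A[p^\infty]\to G[p^\infty]$ over $F$.\\
(ii) $H(G)\subseteq S(G)$.
\end{lemma}
\begin{proof}
Here $k_0$ is finite, so $L=F_0^{sep}$. The finite groups $H(G)[p^n]\subseteq G(F_0^{sep})$ are stable under $\Gamma_0$. They therefore define \'etale subgroup schemes of $G$ over $F_0$, which form an \'etale $p$-divisible group $\mathcal H\subseteq G[p^\infty]$. The composite
$$j:\mathcal H\to G[p^\infty]\to A[p^\infty]\to A[p^\infty]^{et}$$
is injective on geometric points. By Fact \ref{deep}(iv) there is a homomorphism $\rho:A[p^\infty]^{et}\to\mathcal H$ over $F_0$ with $\rho\circ j=p^m$ for some $m$. Let $v$ be the composite
$$A[p^\infty]\to A[p^\infty]^{et}\stackrel{\rho}{\to}\mathcal H\to G[p^\infty],$$
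and put $u=\pi\circ v$. By Fact \ref{deep}(iii), $u\in\End_{F_0}(A)\otimes\Z_p$. This proves (i).

By Lemma \ref{lifting} with $\ell=p$, the element $u$ maps $A[p^\infty](L)$ into $B$. Since $H(G)$ is divisible, $\pi(H(G))=u(\pi(H(G)))\subseteq B$, which is (ii).
\end{proof}

For larger $k$ this argument breaks down, because $L$ is no longer separable over $F_0$ and $H(G)$ need not come from an \'etale subgroup over $F_0$.

\subsection{Specialization}

The following is a version of Katz's specialization theorem \cite[Theorem 8.18.2]{Ka}. We recall the proof.

\begin{fact}\label{monodromy}
Let $Z$ be a normal integral scheme of finite type over $\Fp$, with geometric generic point $\bar\eta$. Let $X\to Z$ be smooth, surjective and of finite type, with geometrically connected fibres, and let $\rho:\pi_1(X)\to GL_n(\Z_\ell)$ be continuous. Then for all geometric points $s$ of some dense open subset of $Z$, the groups $\pi_1(X_s)$ and $\pi_1(X_{\bar\eta})$ have the same image under $\rho$.
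\end{fact}
\begin{proof}
Call these images $\Pi_s$ and $\Pi$. The sequence $\pi_1(X_{\bar\eta})\to\pi_1(X)\to\pi_1(Z)$ is exact \cite[Lemma 2]{KL}, so $\Pi_s\subseteq\Pi$ for any choice of path between the base points. The Frattini subgroup of the compact $\ell$-adic Lie group $\Pi$ is open \cite[\S 10.6]{Se}. So there is $m$ such that no proper closed subgroup of $\Pi$ has the same reduction modulo $\ell^m$ as $\Pi$. Let $Y\to X$ be the Galois cover defined by $\rho$ modulo $\ell^m$. The index of the reduction of $\Pi_s$ in its Galois group is the number of connected components of $Y_s$. On a dense open subset of $Z$ this number is the same as for $Y_{\bar\eta}$, and there $\Pi_s=\Pi$.
\end{proof}

In the next lemma, socle and isoconstancy for $G'$ are taken relative to $\Fpb$.

\begin{lemma}\label{specialization}
There are a finitely generated extension $F'$ of $\Fpb$ with separable closure $L'$, a semiabelian variety $G'$ over $F'$ with $\dim G'=\dim G$, and an injective homomorphism
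$$sp:G[p^\infty](L)\to G'[p^\infty](L')$$
with the following properties.\\
(i) If $sp(x)\in S(G')$, then $x\in S(G)$.\\
(ii) If $G$ is an abelian variety with no isoconstant factor, then so is $G'$.
\end{lemma}
\begin{proof}
{\em Choice of $G'$.} Choose a normal finitely generated $\Fp$-algebra $\Lambda$ with fraction field $k_0$, and an integral scheme $X$, smooth and of finite type over $Z=\Spec\Lambda$, with function field $F_0$. After shrinking $X$, the sequence $0\to S(G)\to G\to G/S(G)\to0$ extends to an exact sequence
$$0\to\mathcal S\to\mathcal G\to\mathcal Q\to0$$
over $X$, in which $\mathcal Q$ is an abelian scheme and $\mathcal S$, $\mathcal G$ are extensions of abelian schemes by $\Gm^t$. We may also assume that the $p$-ranks of the fibres of $\mathcal G$ and of $\mathcal Q$ are constant. After shrinking $Z$, the map $X\to Z$ is surjective with geometrically integral fibres.

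Fix $\ell\neq p$. Apply Fact \ref{monodromy} to the lisse sheaf $T_\ell\mathcal G$, and choose a point $s:\Lambda\to\Fpb$ in the resulting open set. Let $F'$ be the function field of $X_s$, and put $G'=\mathcal G_{F'}$. A path in $X$ identifies $V_\ell G$ with $V_\ell G'$, and $V_\ell S(G)$ with $V_\ell\mathcal S_{F'}$. Under this identification $\Gamma$ and $\Gal(L'/F')$ have the same image. So (ii) follows from Lemma \ref{ladic}(ii). Lemma \ref{ladic}(i), applied to both $G$ and $G'$, gives $V_\ell S(G')=V_\ell\mathcal S_{F'}$. A semiabelian variety is the Zariski closure of its $\ell$-primary torsion, hence
\begin{equation}\label{samesocle}
S(G')=\mathcal S_{F'}.
\end{equation}

{\em Construction of $sp$.} By the extension theorem for places, $s$ extends to a valuation ring $\mathcal O$ of $k$ which contains $\Lambda$ and has residue field $\Fpb$. The scheme $X_{\mathcal O}$ is smooth over $\mathcal O$ with integral generic fibre. So it is normal and integral, with function field $F$. Let $\mathcal R$ be the strict henselization of its local ring at the generic point of the closed fibre. Then $\mathcal R$ is a normal local domain with residue field $L'$. Its fraction field $F_1$ is separable algebraic over $F$, and we embed $F_1$ in $L$ over $F$.

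Let $d$ be the $p$-rank of $G$. The scheme $\mathcal G[p^n]_{\mathcal R}$ is finite and flat over a strictly henselian ring. It therefore has one connected component for each of the $p^{nd}$ geometric points of its closed fibre. By flatness each component meets the generic fibre, which also has $p^{nd}$ geometric points. So each component contains exactly one of them.

It follows that every $x\in G[p^n](L)$ is fixed by $\Gal(L/F_1)$, and so is $F_1$-rational. Since $\mathcal R$ is normal and $\mathcal G[p^n]$ is finite, $x$ extends to an $\mathcal R$-point. Let $sp(x)\in G'[p^n](L')$ be its reduction. The map $sp$ is a homomorphism, and it is injective because distinct points lie on distinct components.

The same construction gives an injective specialization map for $\mathcal Q$, compatible with $\mathcal G\to\mathcal Q$. If $sp(x)\in S(G')$, then by (\ref{samesocle}) the image of $x$ in $G/S(G)$ specializes to $0$. So this image is $0$, which proves (i).
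\end{proof}

\begin{theorem}\label{torsion}
Let $k$ be any algebraically closed field of characteristic $p$, let $L$ be the separable closure of a finitely generated extension of $k$, and let $G$ be a semiabelian variety over $L$. Then $H(G)\subseteq S(G)$. Equivalently, $T_pG(L)=T_pS(G)(L)$.
\end{theorem}
\begin{proof}
Take $G'$ and $sp$ as in Lemma \ref{specialization}. The group $sp(H(G))$ is divisible, so it lies in $H(G')$. By Lemma \ref{finitefield}(ii) it lies in $S(G')$. Now apply Lemma \ref{specialization}(i).
\end{proof}

\section{Relative Morley rank and exactness}

\subsection{The classification}

\begin{theorem}\label{main}
Let $G$ be a semiabelian variety defined over a function field in $K$, with maximal torus $T$, and put $Q=G/S(G)$.\\
(i) Every element of $G^\sharp$ of $p$-power order lies in $S(G)^\sharp$.\\
(ii) $(T(K)\cap G^\sharp)/T^\sharp\cong\Z_p^{\,r(Q)}$.\\
(iii) $G^\sharp$ has relative Morley rank if and only if $Q[p^\infty](K)$ is finite.
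\end{theorem}
\begin{proof}
Let $F$ be the function field. The group $H(G)$ is the same whether computed in $K$ or in $F^{sep}$. By Theorem \ref{torsion} it is a divisible subgroup of $S(G)(K)$, which gives (i). In particular $r(G)=r(S(G))$, so (\ref{ranks}) yields $r(A)-r(G)=r(Q)$. Now (ii) follows from (\ref{defect}), and (iii) from Fact \ref{bbp}(iii).
\end{proof}

\subsection{Exactness and descent}

By Fact \ref{bbp}(i) the defect of an exact sequence is a finitely generated $\Z_p$-module. It is therefore determined by its rank and its torsion subgroup.

\begin{theorem}\label{exactness}
Let $0\to G_1\to G_2\stackrel{f}{\to}G_3\to0$ be an exact sequence of semiabelian varieties defined over a function field in $K$, with defect $D$.\\
(i) The rank of $D$ is $r(S(G_3)/f(S(G_2)))$, and the torsion subgroup of $D$ is $(G_1(K)\cap H(G_2))/H(G_1)$.\\
(ii) If $G_1$ and $G_3$ are constant, then $D\cong\Z_p^s$, where $s$ is the $p$-rank of $G_2/S(G_2)$.\\
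(iii) If $G_1$ and $G_3$ are constant and the abelian part of $G_3$ has no factor of $p$-rank $0$, then the $\sharp$-sequence is exact if and only if $G_2$ is isoconstant.
\end{theorem}
\begin{proof}
Let $T_i$ and $A_i$ be the toric and abelian parts of $G_i$, and put $S_i=S(G_i)$ and $B_i=S_i/T_i$.

(i) Theorem \ref{torsion} and Lemma \ref{socle}(iii) identify $V_pG_i(K)$ with $V_pB_i(K)$, compatibly with $f$. By Fact \ref{bbp}(i) and the exactness of $V_p$ on abelian varieties,
$$D\otimes\Q\cong V_p(B_3/f(B_2))(K).$$
Now $f(T_2)=T_3$, since $G_3/f(T_2)$ is a quotient of $A_2$. Hence $B_3/f(B_2)=S_3/f(S_2)$, which gives the rank. Next let $x\in G_1(K)\cap G_2^\sharp$ with $p^nx\in G_1^\sharp$. As $G_1^\sharp$ is divisible, $x$ is congruent modulo $G_1^\sharp$ to a point killed by $p^n$, and that point lies in $G_1(K)\cap H(G_2)$. Since $G_1^\sharp\cap H(G_2)=H(G_1)$, the torsion subgroup is as stated.

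(ii) Here $G_1\subseteq S_2$ and $S_3=G_3$, so $S_3/f(S_2)\cong G_2/S_2$. This group is a quotient of $G_3$, hence isoconstant, so $r(G_2/S_2)=s$. By Fact \ref{bbp}(ii), $D$ is torsion-free.

(iii) The abelian variety $G_2/S_2$ is a quotient of $A_3$. So $s=0$ if and only if $G_2=S_2$. Moreover $A_2$ is isogenous to $A_1\times A_3$, so every abelian subvariety of $G_2$ is isoconstant. Thus $S_2$ is the largest isoconstant subvariety of $G_2$.
\end{proof}

\subsection{Small dimensions and further examples}

To apply Theorem \ref{main} one needs to know whether $r(Q)=0$ for an abelian variety $Q$. Part (i) of the next proposition is essentially contained in \cite[Theorem 1.2]{Ro} and \cite{DA}. Part (ii) extends \cite[Theorem 1.2(g)]{Ro}, which concerns dimension at most $2$ over a global field.

\begin{proposition}\label{abelian}
Let $A$ be an abelian variety over the separable closure $L$ of a finitely generated extension of $k$.\\
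(i) If $k=\Fpb$, then $r(A)>0$ if and only if some abelian variety isogenous to $A$ has a separable self-isogeny of degree divisible by $p$.\\
(ii) If $k$ is arbitrary and $\dim A\leq3$, then $r(A)>0$ if and only if $A$ has an isoconstant factor of positive $p$-rank.
\end{proposition}
\begin{proof}
The conditions are sufficient: this is clear in (ii), and in (i) the kernels of the iterates of the isogeny consist of $L$-rational points. For the converses we may assume that $A$ is simple, with $r(A)>0$.

(i) Let $E$ be the centre of the division algebra $\Delta=\End(A)\otimes\Q$. After an isogeny, the ring of integers of $E$ acts on $A$, and $A[p^\infty]=\prod_{\mathfrak p\mid p}A[\mathfrak p^\infty]$ with all factors nonzero. The elements of $\Delta\otimes\Q_p$ which act as zero on the connected part of $A[p^\infty]$ form a two-sided ideal. It is nonzero by Lemma \ref{finitefield}(i) with $G=A$, so it contains one of the simple algebras $\Delta\otimes_EE_{\mathfrak p}$. For this $\mathfrak p$, the group $A[\mathfrak p^\infty]$ is \'etale. A generator of a positive power of $\mathfrak p$ is then a separable isogeny of degree a positive power of $p$.

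(ii) We must show that $A$ is isoconstant. Suppose first that $k=\Fpb$, and keep the notation above. Let $\bar{\mathfrak p}$ be the image of $\mathfrak p$ under a Rosati involution. The polarization makes $A[\bar{\mathfrak p}^\infty]$ isogenous to the dual of $A[\mathfrak p^\infty]$. So $A[\bar{\mathfrak p}^\infty]$ is of multiplicative type, and $\bar{\mathfrak p}\neq\mathfrak p$. Hence $[E:\Q]$ is even. It also divides $2\dim A$, so it equals $2$ or $2\dim A$.

If $[E:\Q]=2\dim A$, then $A$ is isoconstant by Grothendieck's theorem on abelian varieties of CM type \cite{Oo}. If $[E:\Q]=2$, then $A[p^\infty]$ is the product of an \'etale group and a multiplicative one. So $A$ is ordinary, and all its points of $p$-power order are $L$-rational. Embed $L$ in a separably closed field of degree of imperfection one with field of constants $k$ \cite[Fact 2.2]{BBP1}. Fact \ref{bbp}(iv) shows that $A$ is constant.

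Now let $k$ be arbitrary. If $A$ were not isoconstant, Lemma \ref{specialization} would give an abelian variety $A'$ of dimension at most $3$, over a function field over $\Fpb$, with $r(A')>0$ and no isoconstant factor. This contradicts the case just treated.
\end{proof}

\begin{corollary}\label{dimfive}
(i) Let $G$ be defined over a function field in $K$, and suppose that $\dim G/S(G)\leq3$, which is the case if $\dim G\leq4$. Then $G^\sharp$ has relative Morley rank if and only if $G/S(G)$ has no isoconstant factor of positive $p$-rank.\\
(ii) Let $k=\Fpb$ and $t\in K\setminus K^p$. There is an ordinary semiabelian variety $G$ of dimension $5$ over $L=\Fp(t)^{sep}$, whose abelian part has no isoconstant factor, such that $G^\sharp$ does not have relative Morley rank.
\end{corollary}
\begin{proof}
Part (i) follows from Theorem \ref{main} and Proposition \ref{abelian}(ii).

For every $p$, Helm \cite{He} has constructed an ordinary abelian variety $A$ of dimension $4$ over the function field of a curve over $\Fpb$, with no isoconstant factor and with an \'etale self-isogeny of degree a positive power of $p$. We may view $A$ over $L$. By Proposition \ref{abelian}, $r(A)>0$ and $A$ is simple. As $L$ is not algebraic over $\Fp$, the group $\hat A(\overline L)$ has a point of infinite order \cite[Theorem 10.1]{FJ}. Multiplying it by a large power of $p$ gives a point $q\in\hat A(L)$ of infinite order. By Lemma \ref{simple}, $G_q/S(G_q)=A$, and Theorem \ref{main} applies.
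\end{proof}

\section{Arbitrary fields of definition}

In this section $k=\C$, and $A$ is any abelian variety over $K$. Put $H_n=H(A)[p^n]\cong(\Z/p^n\Z)^{r(A)}$, and let $\phi_n:A\to A_n=A/H_n$ be the quotient map. The groups $\hat\phi_n(\hat A_n(K))$ form a decreasing sequence of definable subgroups of $\hat A(K)$. We set
$$R(A)=\bigcap_n\hat\phi_n(\hat A_n(K)),\qquad \Omega=\varprojlim_n K^\times/(K^\times)^{p^n}.$$
Since $[p^n]$ factors through $\hat\phi_n$, the type-definable group $R(A)$ contains $\hat A^\sharp$.

Part (i) of the next theorem translates Fact \ref{bbp} into a condition on the parameter. Parts (ii) and (iii) show that, in contrast with Theorem \ref{torsion}, there is now no geometric constraint on $T_pG(K)$.

\begin{theorem}\label{general}
(i) Let $G$ be the extension of $A$ by $\Gm^t$ with parameter $(q_1,\dots,q_t)$. Then $G^\sharp$ has relative Morley rank if and only if every $q_i$ lies in $R(A)$.\\
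(ii) $\hat A(K)/R(A)\cong\Hom_{\Z_p}(T_pA(K),\Omega)$.\\
(iii) Every direct summand of $T_pA(K)$ is the image of $T_pG_q(K)$ for some $q\in\hat A(K)$. In particular, $G^\sharp$ has relative Morley rank for all extensions $G$ of $A$ by tori if and only if $A[p^\infty](K)$ is finite.
\end{theorem}
\begin{proof}
Let $q\in\hat A(K)$ and $y\in H_n$. Choose a lift $x\in G_q(K)$ of $y$. Then $p^nx\in\Gm(K)$, and its class $\delta_n(q)(y)$ in $K^\times/(K^\times)^{p^n}$ does not depend on $x$. This class is trivial exactly when the unique lift of $y$ of $p$-power order is $K$-rational. Under the usual identification $\Ext_K(H_n,\Gm)=\Hom(H_n,K^\times/(K^\times)^{p^n})$, the map $\delta_n(q)$ is the restriction of the extension $G_q$ to $H_n$. We claim that the sequence
\begin{equation}\label{kummer}
\hat A_n(K)\stackrel{\hat\phi_n}{\longrightarrow}\hat A(K)\stackrel{\delta_n}{\longrightarrow}\Hom(H_n,K^\times/(K^\times)^{p^n})\longrightarrow0
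\end{equation}
is exact. Indeed, the kernel of $\hat\phi_n$ is the Cartier dual $H_n^D$. Sending an extension to its torsor of splittings identifies $\Ext_K(H_n,\Gm)$ with the flat cohomology group $H^1(K,H_n^D)$. The torsor of splittings of $G_q$ over $H_n$ is the fibre $\hat\phi_n^{-1}(q)$. So, up to sign, (\ref{kummer}) is part of the cohomology sequence of $0\to H_n^D\to\hat A_n\to\hat A\to0$. Finally $H^1(K,\hat A_n)=0$, because $\hat A_n$ is smooth and $K$ is separably closed.

Passing to the limit gives a homomorphism
$$\delta:\hat A(K)\to\Hom_{\Z_p}(T_pA(K),\Omega)$$
with kernel $R(A)$, such that $\ker\delta(q)$ is the image of $T_pG_q(K)$. The group $G$ in (i) is the fibre product of the $G_{q_i}$ over $A$, so the image of $T_pG(K)$ is $\bigcap_i\ker\delta(q_i)$. Thus (i) follows from Fact \ref{bbp}(i) and (iii).

Given $\chi:T_pA(K)\to\Omega$, the set of $q$ such that $\delta_n(q)$ is the reduction of $\chi$ modulo $p^n$ is a coset of $\hat\phi_n(\hat A_n(K))$, by (\ref{kummer}). These cosets form a decreasing sequence of nonempty definable sets. By $\omega_1$-saturation they have a common point, and (ii) follows.

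The group $K^\times$ has no $p$-torsion, and $K^\times/(K^\times)^p$ is infinite. So $\Omega$ contains free $\Z_p$-modules of every finite rank. Every direct summand of $T_pA(K)$ is therefore the kernel of some $\chi$, which gives (iii).
\end{proof}

\begin{lemma}\label{nonordinary}
Let $B$ be an abelian variety over $\C$ which is not ordinary. Then $R(B)\not\subseteq\hat B(\C)$.
\end{lemma}
\begin{proof}
Let $g=\dim B$ and $r=r(B)<g$. The isogeny $\hat\phi_n:\hat B_n\to\hat B$ is defined over $\C$. Its kernel $\mu_{p^n}^r$ has a Lie algebra of dimension $r$, so its differential is nonzero. Hence there is a rational function $h$ on $\hat B$ over $\C$ with $d(h\circ\hat\phi_n)\neq0$. On a dense open subset $U$ of $\hat B_n$, which we take to map into the domain of $h$, the function $h\circ\hat\phi_n$ is the first coordinate of an \'etale map $U\to\mathbb A^g$.

The set $(K\setminus K^p)\times K^{g-1}$ is Zariski dense in $\mathbb A^g$, and $K$ is separably closed. So there is $z\in U(K)$ with $h(\hat\phi_n(z))\notin K^p$. Thus the definable sets $\hat\phi_n(\hat B_n(K))\setminus\hat B(K^p)$ are nonempty. They decrease with $n$, so by saturation they have a common point.
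\end{proof}

\begin{proposition}\label{range}
The equivalence $(*)$ holds for all extensions of $A$ by tori over $K$ if and only if every simple factor $B$ of $A$ with $r(B)>0$ is ordinary and isoconstant.
\end{proposition}
\begin{proof}
Assume the condition on the factors. Let $A'$ be the sum of the simple abelian subvarieties $B$ of $A$ with $r(B)>0$. Then $r(A')=\dim A'$ and $r(A/A')=0$. Let $G$ be an extension of $A$ by a torus such that $G^\sharp$ has relative Morley rank, and let $G'$ be the preimage of $A'$. The map $T_pG(K)\to T_pA(K)$ is onto, so all points of $p$-power order of the ordinary group $G'$ are $K$-rational. By Fact \ref{bbp}(iv), $G'$ is constant. So $G/S(G)$ is a quotient of $A/A'$, and $r(G/S(G))=0$. The other implication in $(*)$ always holds.

Conversely, suppose that there is a surjection $a:A\to B$, where $B$ is simple, $r(B)>0$, and $B$ is not both ordinary and isoconstant. If $B$ is not isoconstant, take $q\in\hat B^\sharp\subseteq R(B)$ of infinite order. Such a point exists by saturation, as $\hat B^\sharp$ is infinite. If $B$ is isoconstant, we may assume that it is defined over $\C$, and Lemma \ref{nonordinary} gives $q\in R(B)\setminus\hat B(\C)$. In both cases $S(G_q)=\Gm$ by Lemma \ref{simple}.

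Let $G=a^*G_q$. As $T_pG_q(K)\to T_pB(K)$ is onto, so is $T_pG(K)\to T_pA(K)$. Hence $G^\sharp$ has relative Morley rank. But the surjection $G\to G_q$ maps $S(G)$ into $\Gm$. So $G/S(G)$ maps onto $B$, and $r(G/S(G))>0$.
\end{proof}

\begin{corollary}\label{sharp}
The equivalence $(*)$ holds for every semiabelian variety defined over a subfield of $K$ of transcendence degree at most one over $\C$. It fails for some semiabelian variety of dimension $3$ defined over a subfield of transcendence degree two.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{main} and Remark \ref{examples}(ii). For the second, take a simple abelian surface $B$ of $p$-rank $1$ over $\Fpb$, which exists by \cite{LO}. The preceding proof gives a counterexample $G_q$, which is defined over $\C(q)$.
\end{proof}

Finally we return to \cite[Proposition 4.12]{BBP1}, where all three groups are assumed ordinary. Over an arbitrary field of definition, the hypothesis is needed for $G_3$ and for $G_3$ only.

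\begin{proposition}\label{descent}
Let $G_3$ be a semiabelian variety over $\C$. The following are equivalent.\\
(i) $G_3$ is ordinary.\\
(ii) Whenever $0\to G_1\to G_2\stackrel{f}{\to}G_3\to0$ is an exact sequence of semiabelian varieties over $K$, with $G_1$ constant and with exact $\sharp$-sequence, $G_2$ is constant.
\end{proposition}
\begin{proof}
Assume (i), and take a sequence as in (ii). By Fact \ref{bbp}(i), $r(G_2)=r(G_1)+r(G_3)$, which is the $p$-rank of $G_2$. So all points of $G_2$ of $p$-power order are $K$-rational. In the abelian part of $G_2$, choose an abelian subvariety $A'$ mapping isogenously onto the abelian part of $G_3$, and let $G'\subseteq G_2$ be its preimage. Then $G'$ is ordinary, hence constant by Fact \ref{bbp}(iv). We regard $G'$ and $G_1$ as defined over $\C$.

The surjection $G'\to G_3$ is defined over $\C$, and its kernel $N$ is affine. So $N$ is the product of a group of multiplicative type and a unipotent group. The unipotent factor embeds in the ordinary abelian variety $A'$, so it is finite and \'etale. Now the addition map $G_1\times G'\to G_2$ is surjective, with kernel isomorphic to $N_K$. This kernel is thus generated by a torus, a finite group of multiplicative type, and a finite \'etale group. Subgroups of each of these kinds in a constant semiabelian variety are defined over $\C$. (One of the second kind lies in the multiplicative part of the $m$-torsion for some $m$, and corresponds to a quotient of its character group.) Hence $G_2$ is constant.

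If $G_3$ is not ordinary, it has a simple abelian quotient $B$ over $\C$ which is not ordinary. Take $q\in R(B)\setminus\hat B(\C)$, and let $G_2=G_3\times_BG_q$, an extension of $G_3$ by $\Gm$. The map $T_pG_2(K)\to T_pG_3(K)$ is onto, so the $\sharp$-sequence is exact. But $G_2$ maps onto $G_q$, which is not isoconstant by Lemma \ref{simple}. So (ii) fails.
\end{proof}

\section{Additional remarks and questions}

1. Suppose that the abelian part $A$ of $G$ is simple. If $G$ is defined over a function field in $K$, Theorem \ref{main} shows that the rank of $(T(K)\cap G^\sharp)/T^\sharp$ is either $0$ or $r(A)$. By Theorem \ref{general}(iii), every intermediate value occurs for some extension of $A$ over $K$.

\medskip

2. Theorem \ref{main} and Proposition \ref{abelian} express the existence of relative Morley rank in terms of isogenies alone when $k=\Fpb$, and also when $\dim G/S(G)\leq3$. For larger constant fields and higher dimensions, the criterion remains the finiteness of the separable $p$-primary torsion of the abelian variety $G/S(G)$. We do not know a description of this finiteness, valid for every $k$, which is comparable to Proposition \ref{abelian}(i).

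\begin{thebibliography}{99}

\bibitem{Am} E. Ambrosi, Perfect points of abelian varieties, {\em Compositio Math.} 159 (2023); arXiv:2103.16568.

\bibitem{BBP1} F. Benoist, E. Bouscaren and A. Pillay, Semiabelian varieties over separably closed fields, maximal divisible subgroups, and exact sequences, {\em J. Inst. Math. Jussieu} 15 (2016), 29--69; arXiv:0904.2083.

\bibitem{BBP2} F. Benoist, E. Bouscaren and A. Pillay, On function field Mordell--Lang: the semiabelian case and the socle theorem, {\em Proc. London Math. Soc.} 116 (2018), 182--208; arXiv:1702.02635.

\bibitem{Ch} C.-L. Chai, A note on Manin's theorem of the kernel, {\em Amer. J. Math.} 113 (1991), 387--389.

\bibitem{Co} B. Conrad, Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem, {\em Enseign. Math.} 52 (2006), 37--108.

\bibitem{DA} M. D'Addezio, Parabolicity conjecture of $F$-isocrystals, {\em Ann. of Math.} 198 (2023), 619--656; arXiv:2012.12879.

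\bibitem{dJ} A. J. de Jong, Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic, {\em Invent. Math.} 134 (1998), 301--333.

\bibitem{FJ} G. Frey and M. Jarden, Approximation theory and the rank of abelian varieties over large algebraic fields, {\em Proc. London Math. Soc.} 28 (1974), 112--128.

\bibitem{He} D. Helm, An ordinary abelian variety with an \'etale self-isogeny of $p$-power degree and no isotrivial factors, {\em Math. Res. Lett.} 29 (2022); arXiv:2009.08236.

\bibitem{Hr} E. Hrushovski, The Mordell--Lang conjecture for function fields, {\em J. Amer. Math. Soc.} 9 (1996), 667--690.

\bibitem{Ka} N. M. Katz, {\em Exponential Sums and Differential Equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{KL} N. M. Katz and S. Lang, Finiteness theorems in geometric classfield theory, {\em Enseign. Math.} 27 (1981), 285--319.

\bibitem{LO} H. W. Lenstra and F. Oort, Simple abelian varieties having a prescribed formal isogeny type, {\em J. Pure Appl. Algebra} 4 (1974), 47--53.

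\bibitem{MB} L. Moret-Bailly, {\em Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129, 1985.

\bibitem{Oo} F. Oort, The isogeny class of a CM-type abelian variety is defined over a finite extension of the prime field, {\em J. Pure Appl. Algebra} 3 (1973), 399--408.

\bibitem{Ri} K. Ribet, Kummer theory on extensions of abelian varieties by tori, {\em Duke Math. J.} 46 (1979), 745--761.

\bibitem{Ro} D. R\"ossler, On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic II, {\em Algebra Number Theory} 14 (2020), 1123--1173; arXiv:1702.07142.

\bibitem{Se} J.-P. Serre, {\em Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{Za} Yu. G. Zarhin, Abelian varieties over fields of finite characteristic, {\em Cent. Eur. J. Math.} 12 (2014), 659--674; arXiv:1301.5594.

\end{thebibliography}

\end{document}
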